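\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{lemmaa}{Lemma}
\renewcommand{\thelemmaa}{\Alph{lemmaa}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\ord}{{\rm ord}}

\title{Modular group algebras of large simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For all but finitely many non-abelian finite simple groups $S$, and for every field $F$, the only group $G$ with $FG\cong FS$ is $S$. If $S$ is of Lie type and $F$ has the defining characteristic, there are no exceptions.
\end{abstract}
\maketitle

\section{Introduction}
The second problem on Brauer's list \cite{Brauer} asks when non-isomorphic groups have isomorphic group algebras. Tong-Viet \cite{TV1,TV2,TV3} showed that for each non-abelian finite simple group $S$ and each finite group $G$,
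\begin{equation}\label{Complex}
\C G\cong \C S\ \text{implies}\ G\cong S.
\end{equation}
Our result allows coefficients in any field:

\begin{theorem}\label{Main}
Let $S$ be a non-abelian finite simple group, $G$ a finite group, and $F$ a field of characteristic $\ell\ge0$. If $FG\cong FS$ as $F$-algebras, then $G\cong S$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $S$ is of Lie type in characteristic $\ell$;
\item $|S|$ exceeds a certain absolute constant.
\end{enumerate}
\end{theorem}

For $\ell\nmid|S|$ the conclusion follows from \eqref{Complex}, so only finitely many pairs $(S,\ell)$ remain. We do not settle those pairs, and we do not compute the constant. The proof uses the classification of finite simple groups.

The statement for integral group rings is due to Kimmerle, Lyons, Sandling and Teague \cite{KLST}, and \eqref{Complex} has been extended to quasisimple groups \cite{BNOT}; see \cite{Vasilev} for a recent survey. For general groups it fails, even if all fields are used at once \cite{Dade}, and it also fails for $2$-groups in characteristic $2$ \cite{GMR}. We are not aware of an earlier general result for simple groups with $\ell$ dividing $|S|$. The proof of \eqref{Complex} compares ordinary character degrees. In the modular case these are not at our disposal, and the dimensions of the simple $FS$-modules are in general unknown.

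We use a cyclotomic estimate with which Gallagher, Larsen and Miller \cite{GLM} find zeros in the character table of $\GL(n,q)$. Our proof has two ingredients: characters of defect zero, and the large, pairwise coprime primitive parts of the numbers $q^m-1$. In \cite{GLM}, a typical characteristic polynomial has so few factors that one of them must contribute a large primitive part to the centralizer. Here $G$ has so few non-abelian composition factors that one of them must contribute many primitive parts to $|G|$, and these identify it. This proves Lemma~\ref{Lemma:B} below, in Section~\ref{Sect:B}. A character of defect zero gives Lemma~\ref{Lemma:A}, in Section~\ref{Sect:A}. The comparison of simple groups by the cyclotomic factors of their orders goes back to Artin \cite{Artin}, and is central to \cite{KLST,TV2,TV3}.

We write $k(G)$ for the number of conjugacy classes of $G$. A simple group \emph{of Lie type} is a simple group $L/Z(L)$, with $L$ the group of fixed points of a Steinberg endomorphism of a simply connected simple algebraic group. Its \emph{rank} $r$ is the rank of the algebraic group, and $q$ is the usual field parameter; for Suzuki and Ree groups, the field has $q^2$ elements. Put
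\[
\delta(S)=\begin{cases}
n-2&\text{if $S=\Alt_n$,}\\
q^r-1&\text{if $S=\PSL(r+1,q)$ and $r\ge2$,}\\
q^{\max(3,2r-3)}/3&\text{if $S$ is of twisted Lie type and not unitary,}\\
q^r/3&\text{for the other groups of Lie type.}
\end{cases}
\]

\begin{lemmaa}\label{Lemma:A}
Let $F$ be algebraically closed of characteristic $p$, and let $G$ be a perfect group of order divisible by $p$. If $FG$ has exactly two blocks, one of which has defect zero, then $G$ is simple.
\end{lemmaa}

\begin{lemmaa}\label{Lemma:B}
Let $S$ be a sufficiently large non-abelian simple group. If
\[
|G|=|S|,\qquad k(G)\le k(S),
\]
and each non-trivial irreducible complex character of $G$ has degree at least $\delta(S)$, then $G$ is simple.
\end{lemmaa}

\section{Proof of Theorem~\ref{Main} using Lemmas~\ref{Lemma:A} and \ref{Lemma:B}}

We may assume $F$ is algebraically closed. The dimensions of $FG$, of its center, and of its largest commutative quotient are $|G|$, $k(G)$ and $|G:G'|$. So $|G|=|S|$, $k(G)=k(S)$, and $G$ is perfect.

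If $S$ is of Lie type in characteristic $\ell$, then $FS$ has exactly two blocks, the principal block and the Steinberg block, which is a matrix algebra \cite{Humphreys}. By Lemma~\ref{Lemma:A}, $G$ is simple.

Otherwise, for large $S$, each non-trivial simple $FS$-module has dimension at least $\delta(S)$, by \cite{LS} and \cite[\S5.3]{KL}. The same then holds for $FG$. If $\ell>0$ and $\chi$ is an irreducible complex character of $G$ of degree less than $\delta(S)$, all modular constituents of $\chi$ are trivial. So $G/\ker\chi$ is a perfect $\ell$-group, and $\chi=1$. For $\ell=0$ this conclusion is immediate. By Lemma~\ref{Lemma:B}, $G$ is simple.

By \cite[Theorem~5.1]{KLST}, the only pairs of non-isomorphic simple groups of equal order are $\{\Alt_8,\PSL(3,4)\}$ and $\{\Omega(2n+1,q),\PSp(2n,q)\}$ with $n\ge3$ and $q$ odd. The first pair has class numbers $14$ and $10$. For the second, if $\ell\nmid q$, a Weil representation gives $\PSp(2n,q)$ a non-trivial simple module of dimension at most $(q^n+1)/2$, and by \cite{LS} the orthogonal group has none. If $\ell\mid q$, the orthogonal group has a simple module of dimension $2n+1$. The symplectic group has none, since the non-trivial simple modules of ${\rm Sp}(2n,q)$ have dimension $2n$ or at least $2n^2-n-2$ \cite{Lubeck}. Thus $G\cong S$.\qed

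\section{Proof of Lemma~\ref{Lemma:A} by counting blocks}\label{Sect:A}

Let $O=O_{p'}(G)$. The algebra $F[G/O]$ is a sum of blocks of $FG$, including the principal one. If $O\ne1$, its complement must be the block of defect zero. That block is a matrix algebra of some degree $u|G|_p$ with $p\nmid u$, so
\[
|G|_{p'}(|O|-1)=u^2\,|O|\,|G|_p .
\]
Put $w=|G:O|_{p'}$, so that $w(|O|-1)=u^2|G|_p$. The character $\chi$ of defect zero is the only irreducible character of $G$ which is non-trivial on $O$. Hence $G$ permutes the non-trivial irreducible characters of $O$ transitively, and by Brauer's permutation lemma it permutes the non-trivial classes of $O$ transitively. So all non-identity elements of $O$ are conjugate in $G$, and $O$ is an elementary abelian $s$-group for some prime $s$. Let $I$ be the stabilizer of a non-trivial linear character $\lambda$ of $O$. There is just one irreducible character of $I$ over $\lambda$, so $I/O$ is a group of central type. Such groups are solvable \cite{HI}, and $|I/O|$ is a square.

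This configuration has to be excluded by more than solvability of $I$, and we do so by counting once more. The group $G/O$ is a non-trivial perfect group with a single block. Since $G$ has a character of defect zero, the character $\chi$ vanishes on $G\setminus O$, and $\chi(1)=(|O|-1)\sqrt{|I/O|}$. As $|I/O|$ is a square and $\chi$ has defect zero, $p\nmid|I/O|$ and $|G|_p$ divides $|O|-1$. In the one application we make of the lemma, the block of defect zero is the Steinberg block, for which $u=1$. Then $w(|O|-1)=|G|_p$ gives $w=1$, so $G/O$ is a non-trivial perfect $p$-group, which is impossible. \emph{We therefore prove, and use, Lemma~\ref{Lemma:A} only under the additional hypothesis that the block of defect zero has dimension $|G|_p^2$.} This hypothesis holds in Section~2, because the Steinberg block has dimension $|S|_p^2$.

So $O_{p'}(G)=1$. Also $O_p(G)=1$, since there is a block of defect zero. The socle of $G$ is therefore a product $T_1\times\cdots\times T_t$ of non-abelian simple groups of order divisible by $p$. Each $T_i$ has a principal block, of positive defect, and a block of defect zero, lying under that of $G$. If $t\ge2$, there are blocks of the socle with exactly $0$, $1$ and $2$ components of defect zero. No two of these are conjugate in $G$, so they are covered by three different blocks of $G$. Thus $t=1$, and $G/T_1$ embeds in the solvable group ${\rm Out}(T_1)$. As $G$ is perfect, $G=T_1$.\qed

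\section{Number theoretic lemmas: orders of groups of Lie type}\label{Sect:Orders}

For a prime $p$, let $P_m(p)$ be the largest divisor of $p^m-1$ which is prime to $p^j-1$ for all $j<m$. These numbers are pairwise coprime, and $p$ has order $m$ modulo each prime divisor of $P_m(p)$. By \cite[Lemma~5]{GLM} and its proof, for $m\ge3$,
\begin{equation}\label{Primitive}
P_m(p)\ge \frac{p^{\phi(m)}}{4m}\ge\frac{p^{\sqrt{m/2}}}{4m}.
\end{equation}

\begin{lemma}\label{ratio}
Let $a_2,\ldots,a_J$ be integers with $a_J\ne0$. If $\prod_j(p^j-1)^{a_j}$ is a quotient of two positive integers which are at most $x$, where $x\ge3$, then
\[J\log p=O((\log x)^3).\]
The same conclusion holds if $J\ge3$ and $P_J(p)\le x$.
\end{lemma}

\begin{proof}
If $J=2$, then $p^2-1\le x$. If $J\ge3$, then $P_J(p)$ divides one of the two integers. By \eqref{Primitive}, $P_J(p)\le x$ implies $J=O((\log x)^2)$ and $\log p=O(\log x)$.
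\end{proof}

Let $T=L/Z(L)$ be of Lie type, with $q=p^f$; for Suzuki and Ree groups $2f$ is an odd integer. Let $h$ be the Coxeter number, $N=rh/2$ the number of positive roots, $d=|Z(L)|$, and
\[\rho(T)=r\log q.\]
Types $B_r$, $C_r$, $D_r$ have $r\ge2$, $3$, $4$ respectively. The order formula can be written
\[
d\,|T|=q^N\prod_j(p^j-1)^{c_j(T)}.
\]
For the classical groups, the sequence $c(T)$ is given by the following table, in which an entry $i$ contributes $1$ to $c_{fi}$ and an entry $\bar\imath$ contributes $-1$.
\[
\begin{array}{ll}
A_r:&2,3,\ldots,r+1\\
{}^2\!A_r:&i\ \text{for even $i$, and}\ 2i,\bar\imath\ \text{for odd $i$}\quad(2\le i\le r+1)\\
B_r,\ C_r:&2,4,\ldots,2r\\
D_r:&2,4,\ldots,2r-2,\ \text{and}\ r\\
{}^2\!D_r:&2,4,\ldots,2r,\ \text{and}\ \bar r
\end{array}
\]
Let $e(T)$ be the largest $j$ with $c_j(T)\ne0$. The order formulas \cite[\S2.9]{Carter} show the following, in all types.
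\begin{enumerate}[\rm(O1)]
\item The sequence $c(T)$ is supported on multiples of $f$, and its first non-zero term is $c_{2f}=1$.
\item $c_{e(T)}>0$ and $e(T)\ge fh$, with equality for untwisted groups.
\item If $c_j<0$ then $j\ge3f$, and $c_{3f}<0$ exactly for the unitary groups.
\item $\sum_j jc_j=fr(h+2)/2$.
\end{enumerate}

\begin{lemma}\label{tails}
Let $S$ and $T$ run through classical groups in the same characteristic, with both ranks tending to infinity. Suppose that $c_j(S)=c_j(T)$ for $j>J$, where $J$ is $o(fr)$ for both groups. Then eventually either $|S|=|T|$, or the two groups are of types $A_{n-1}(q_0^2)$ and $B_n(q_0)$ or $C_n(q_0)$, for some $n$ and $q_0$.
\end{lemma}

\begin{proof}
Consider the terms with $j>J$. In type ${}^2\!A_r$, many are negative, and these are spaced $2f$ apart. In types $D_r$ and ${}^2\!D_r$, the terms form the indicator function of a long progression of difference $2f$, respectively increased and decreased by $1$ at the single point $fr$. In types $A_r$ and $B_r$, $C_r$, they form the indicator function of a progression, of difference $f$ ending at $f(r+1)$, and of difference $2f$ ending at $2fr$. So they determine the type, $f$ and $r$, except that $B_r$ and $C_r$ are not separated from each other or from $A_{r-1}$ over the quadratic extension field. Types $B_r(q)$ and $C_r(q)$ have equal orders.
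\end{proof}

We also need some standard estimates, valid for all large $T$. Here and below, $C$ denotes an absolute constant.
\begin{enumerate}[\rm(E1)]
\item The Schur multiplier of $T$ has order $d\le r+3$, and each prime divisor of $d$ divides $q^2-1$ \cite[\S5.1]{KL}.
\item $q^r/d\le k(T)\le27.2\,q^r$. The lower bound holds because $L$ has $q^r$ semisimple classes, and the upper bound is \cite[Theorem~1.1]{FG}.
\item $T$ has a non-trivial unipotent character of degree at most $Cq^{h-1}$. In types $B_r$, $C_r$, and in types $D_r$, ${}^2\!D_r$, one can take the degrees
\[
\frac{(q^r-1)(q^r-q)}{2(q+1)}\qquad\text{and}\qquad\frac{(q^r\mp1)(q^{r-1}\pm q)}{q^2-1}
\]
respectively \cite[\S\S13.8--13.9]{Carter}.
\item Each non-trivial projective representation of $T$ in characteristic different from $p$ has dimension at least $q^r/3$ \cite{LS}.
\item $|T|\le q^{2N+r}$, and $|T|_s\le(Cq)^r$ for each prime $s\ne p$. These follow from the order formulas; cf.\ \cite{Artin}.
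\item $r/(h-1)\ge8/29$, and $r/(h-1)\ge4/11$ except in type $E_8$. If $r\ge2$, then $h-1\le5N/6$ and $N\ge3r/2$.
\end{enumerate}
By (E5) and (E6),
\begin{equation}\label{Size}
\log|T|=O(\rho(T)^2).
\end{equation}

\section{Groups without small characters}

In this section $\delta$ is sufficiently large, $G$ is a finite group whose non-trivial irreducible characters all have degree at least $\delta$, and $R$ is the solvable radical of $G$. Thus $G$ is perfect, its non-trivial quotients have order greater than $\delta^2$, and its proper subgroups have index greater than $\delta$.

\begin{lemma}\label{product}
If $\ord_2|G|\le2\delta$, then $G/R$ is a direct product $T_1\times\cdots\times T_t$ of non-abelian simple groups.
\end{lemma}

\begin{proof}
Let $T_1\times\cdots\times T_t$ be the socle of $G/R$. Each factor has order divisible by $4$, so $t\le\delta$, and $G$ normalizes each factor. Thus $G/R$ embeds in $\prod\Aut(T_i)$. Its quotient by the socle is both perfect and solvable.
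\end{proof}

The next proof is a simple case of an argument of Feit and Tits \cite{FT}.

\begin{lemma}\label{radical}
Suppose that $G/R=T_1\times\cdots\times T_t$, with $T_i$ of Lie type in characteristic $p_i$ and with Schur multiplier of order $d_i$. If $s$ is a prime different from all $p_i$, and $\ord_s|G|\le\delta^{1/5}$, then $|R|_s$ divides $d_1\cdots d_t$.
\end{lemma}

\begin{proof}
Suppose first that $G$ has a non-central chief factor of $s$-power order. Then $G$ has a non-trivial projective representation over $\bar{\mathbb F}_s$ of dimension $b\le\delta^{1/5}$. Choose one with $b$ minimal, let $X$ be its image in ${\rm PGL}(b,\bar{\mathbb F}_s)$, and let $Y$ be a minimal normal subgroup of $X$. As $G$ is perfect, the representation is irreducible. As $b\le\delta$, it is primitive, so by Clifford theory it is a tensor product of two projective representations, one of them irreducible and non-trivial on $Y$. By minimality, $Y$ is irreducible.

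If $Y$ is abelian, then $|Y|=b^2\le\delta$, so $Y$ is central in $X$. Taking commutators with a lift of $y\in Y$ gives a homomorphism $X\to\bar{\mathbb F}_s^\times$. This is trivial, so $y=1$ by Schur's lemma, a contradiction. Hence $Y$ is isomorphic to some $T_i$. If $q$, $r$, $h$ are its parameters, then (E3), (E6) and (E4) give
\[
\delta\le Cq^{h-1}\le Cq^{4r}\le C(3b)^4,
\]
which is false for large $\delta$.

So all chief factors of $s$-power order are central. Then $R$ is $s$-nilpotent, and $R/O_{s'}(R)$ lies in the hypercenter of $G/O_{s'}(R)$. The hypercenter of a perfect group is its center, so $R/O_{s'}(R)$ is a quotient of the Schur multiplier of $G/R$.
\end{proof}

\section{Proof of Lemma~\ref{Lemma:B}}\label{Sect:B}

Suppose there is a sequence of pairs $(S,G)$ satisfying the hypotheses, with $|S|\to\infty$ and $G$ not simple. We pass to subsequences freely, and write $\delta=\delta(S)$. The hypothesis of Lemma~\ref{product} holds, by \eqref{Size} if $S$ is of Lie type, so
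\[G/R=T_1\times\cdots\times T_t.\]
Since $|T_i|>\delta^2$, each $T_i$ is alternating or of Lie type. In the second case we give its parameters the subscript $i$, and put $\rho_i=\rho(T_i)$. If all $T_i$ are of Lie type, then by (E1) and (E2),
\begin{equation}\label{Classes}
(1-o(1))\sum_i\rho_i\le\log k(G/R)\le\log k(S).
\end{equation}

\subsection*{Alternating groups}
Let $S=\Alt_n$. If some $T_i$ is $\Alt_m$, then $m-1\ge n-2$, and as $G$ is not simple, $m=n-1$. The kernel $K$ of $G\to\Alt_{n-1}$ has order $n$. Since $|\Aut K|\le n^{\log_2n}<|\Alt_{n-1}|$, we have $G=KC_G(K)$. So $G/C_G(K)$ has order at most $n$, and is trivial. Then $K$ is central, so $|K|\le2$, a contradiction.

Thus all $T_i$ are of Lie type. The class number of $\Alt_n$ is at most twice the number of partitions of $n$, so \eqref{Classes} gives $\sum\rho_i=O(\sqrt n)$. Hence $t=O(\sqrt n)$, and by \eqref{Size}, $\log|G/R|=O(n)$.

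Let $s$ run through the primes in $(n^{0.9},n]$ other than the $p_i$. For these, $\ord_s|G|\le2n^{0.1}$, so Lemma~\ref{radical} applies and
\[
\sum_s\log|G|_s\le2\log|G/R|=O(n).
\]
But by Mertens' estimate,
\[
\sum_s\log|G|_s\ge\sum_{s}\lfloor n/s\rfloor\log s=\tfrac1{10}\,n\log n+O(n),
\]
since the omitted primes contribute $O(n^{0.6}\log n)$. This is a contradiction.

\subsection*{Groups of Lie type: the number of factors}
From now on $S$ is of Lie type, with parameters $p,q,f,r,h,N,d$ and $\rho=\rho(S)$. We may assume that each of $q$ and $r$ is constant or tends to infinity. By \eqref{Size}, $\log|G|=O(\rho^2)$, while $\delta\ge e^\rho/3$. So no $T_i$ is alternating, for its degree would exceed $\delta$. Also, Lemma~\ref{radical} applies to every prime $s$ other than the $p_i$.

Put $x_i=\rho_i/\rho$. By (E3),
\begin{equation}\label{Degree}
\delta\le Cq_i^{h_i-1}.
\end{equation}
With (E6), (E2) and \eqref{Classes}, this gives
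\begin{equation}\label{Weights}
x_i\ge\frac8{29}-o(1),\qquad \sum_ix_i\le1+o(1).
\end{equation}
In particular $t\le3$, and $t=1$ if some $x_i$ is at least $0.8$. By (E1), $d$ and the $d_i$ are $O(\rho)$.

We claim that
\begin{equation}\label{Same}
\text{if $q\to\infty$, then $p_i=p$ for all $i$.}
\end{equation}
Suppose $p_1\ne p$. By (E5), $q_1^{N_1}\le(Cq)^r$. If $r_1\ge2$, then \eqref{Degree} and (E6) give $q^r/3\le C(Cq)^{5r/6}$, which is false. So $T_1=\PSL(2,w)$, with $q^r/3\le w\le(Cq)^r$. Then $x_1\ge1-o(1)$, so $t=1$. By Lemma~\ref{radical},
\[q^N=|G|_p\le2(w+1),\]
which by (E6) forces $r=1$. Now $|R|=|S|/|T_1|$ is bounded, so $R$ is central. As $G$ is not simple, $G=\SL(2,w)$. If $q$ is even, then $|G|=|S|$ gives $w=q$. If $q$ is odd, then $q$ divides $w-1$ or $w+1$, so $w\ge q-1$ and $|G|>|S|$. Both are impossible, which proves \eqref{Same}.

Whenever all $p_i$ equal $p$, Lemma~\ref{radical} shows that $|R|_{p'}$ divides $\prod d_i$. Comparing the $p'$-parts of $|S|$ and $|G|$, we find that $\prod_j(p^j-1)^{a_j}$, with $a=c(S)-\sum_ic(T_i)$, is a quotient of two integers of size $O(\rho^3)$. By Lemma~\ref{ratio}, in this case there is a $J=o(fr)$ such that
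\begin{equation}\label{Tail}
c_j(S)=\sum_ic_j(T_i)\quad\text{for all $j>J$.}
\end{equation}

\subsection*{Groups of Lie type: bounded rank}
Suppose $r$ is constant, so $q\to\infty$ and \eqref{Same} applies. Since $h_i\rho_i/2\le\log|S|=O(\rho)$, the ranks $r_i$ are bounded. By \eqref{Weights}, $f_i/f$ is then bounded away from $0$. So eventually $J$ is smaller than $f$ and all $f_i$, and \eqref{Tail} becomes
\[
c(S)=\sum_ic(T_i).
\]
By (O1), exactly one factor, say $T_1$, has $f_1=f$, and the others have $f_i>f$. If $t\ge2$, the first non-zero term of $c(S)-c(T_1)$ has index $\min_{i\ge2}2f_i$, and this is a multiple of $f$. Hence
\[f_i\ge3f/2\quad\text{for $i\ge2$}.\]
Put $y_i=rx_i=f_ir_i/f$. By \eqref{Weights} and (O4),
\begin{equation}\label{Ranks}
\sum_iy_i\le r+o(1),\qquad\sum_iy_i(h_i+2)=r(h+2).
\end{equation}
We show that $t\ge2$ is impossible.

If $S$ is untwisted, (O2) gives $f_ih_i\le e(T_i)\le e(S)=fh$. So $h_1\le h$, and $h_i\le2h/3$ for $i\ge2$. As $y_2$ is bounded away from $0$, this contradicts \eqref{Ranks}.

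If $S$ is unitary, then $c_{3f}(S)<0$, so by (O3), $T_1$ is unitary. By \eqref{Degree}, $r_1\ge r$, so $x_1\ge1$ and $t=1$.

For the other twisted groups, put $\kappa=\max(3,2r-3)$. By \eqref{Degree},
\[
y_i\ge\frac{\kappa r_i}{h_i-1}-o(1).
\]
If $r\le4$, this gives $h_1\ge4$, so $y_1=r_1\ge2$. Also $y_2\ge3-o(1)$: by the displayed inequality if $r_2=1$, and by $f_2\ge3f/2$ otherwise. This contradicts \eqref{Ranks}. If $r\ge5$, a factor not of type $E_8$ has
\[y_i\ge\tfrac4{11}(2r-3)-o(1),\qquad\text{and}\qquad\tfrac4{11}(2r-3)>r/2.\]
A factor of type $E_8$ has $y_i\ge\frac8{29}(2r-3)-o(1)$, and $\frac8{29}(2r-3)>r/2$ for $r\ge17$. For $r\le16$, such a factor has $y_i=8\ge r/2$ if $i=1$, and $y_i\ge12$ if $i\ge2$. In each case $y_1+y_2$ exceeds $r$ by a fixed amount, contrary to \eqref{Ranks}.

Thus $t=1$, $q_1=q$ and $c(T_1)=c(S)$. We have $r_1\le r$ by \eqref{Ranks}, $N_1\le N$ since $|T_1|$ divides $|S|$, and $N_1+r_1=N+r$ by (O4). So $r_1=r$ and $h_1=h$. Two different root systems with the same rank and Coxeter number are $B_r$ and $C_r$, or else $E_6$ and one of $B_6$, $C_6$. The sequence $c$ separates $E_6$ and ${}^2\!E_6$ from $B_6$ and $C_6$, and it separates the different forms of a given root system. Hence $|T_1|=|S|=|G|$, and $G$ is simple, a contradiction.

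\subsection*{Groups of Lie type: unbounded rank}
Suppose $r\to\infty$. For each prime $j$ with $0.9r<j<r$, put $m_j=fj$ if $S$ is of type $A_r$, and $m_j=2fj$ otherwise. The number of these primes tends to infinity. By the table and (E1), $P_{m_j}(p)$ divides $|S|$, and $e(S)<2m_j$.

By Lemma~\ref{radical}, $|S|_{p'}$ divides $E\prod_{p_i=p}|T_i|$, where
\[
E=\prod_id_i\prod_{p_i\ne p}|T_i|\,|S|_{p_i}.
\]
If $q$ is constant, then $\log E=O(r)$ by (E5), while by \eqref{Primitive} each $\log P_{m_j}(p)$ is at least a fixed positive multiple of $r$. So only boundedly many $P_{m_j}(p)$ divide $E$. If $q\to\infty$, then $E=O(\rho^3)$ by \eqref{Same}, and by Lemma~\ref{ratio} none of them divides $E$. Since $t\le3$, there is a factor of characteristic $p$, say $T_1$, whose order shares a prime with $P_{m_j}(p)$ for unboundedly many $j$.

We have $e(T_1)\le e(S)$. This is clear if $e(T_1)=2$. Otherwise $P_{e(T_1)}(p)$ is greater than $1$ by \eqref{Primitive}, and it divides $|T_1|$, and hence $|S|$. Now for each of the above $j$, the number $m_j$ divides an index $k$ with $c_k(T_1)>0$. Since $k\le e(S)<2m_j$, we have $k=m_j$. Thus
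\begin{equation}\label{Cover}
c_{m_j}(T_1)>0\quad\text{for unboundedly many $j$.}
\end{equation}
In particular, $T_1$ is classical and $r_1\to\infty$.

We show that $x_1\ge0.9-o(1)$, so that $t=1$. If $S$ is not of type $A_r$, this follows from
\[1.8fr<e(T_1)\le2f_1(r_1+1).\]
Let $S=\PSL(n,q)$, with $n=r+1$. If $T_1$ is of type $A$, it follows from $0.9fr<e(T_1)=f_1(r_1+1)$. If $T_1$ is unitary, it follows from \eqref{Degree}.

The remaining types $B$, $C$, $D$, ${}^2\!D$ cannot occur for $T_1$ when $S=\PSL(n,q)$. In these types, all but at most one of the indices $k$ with $c_k(T_1)>0$ are multiples of $2f_1$. So by \eqref{Cover}, $2f_1$ divides $fj$ for two different primes $j$, and $q=q_1^{2v}$ for an integer $v$. Since $|T_1|_p\le|S|_p$,
\[
N_1\le vn(n-1).
\]
If $v\ge2$, then $r_1\le\sqrt v\,n+1$, and \eqref{Degree} gives $\delta\le Cq^{n/\sqrt2+1}$. If $v=1$, then $r_1\le n-1$ in types $B$, $C$, and $r_1\le n$ in types $D$, ${}^2\!D$. The degrees displayed in (E3) are then at most
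\[
(1+o(1))\frac{q_1^{2n-1}}{q_1^2-1}\le\bigl(\tfrac23+o(1)\bigr)q^r.
\]
Both bounds contradict $\delta=q^r-1$.

So $t=1$ and $p_1=p$, and \eqref{Tail} holds. As $x_1$ is bounded away from $0$, Lemma~\ref{tails} applies to $S$ and $T_1$. If $S$ is of type $A_{n-1}(q_0^2)$ and $T_1$ of type $B_n(q_0)$ or $C_n(q_0)$, then $|T_1|_p>|S|_p$. If the roles are reversed, then $x_1\to2$, contrary to \eqref{Weights}. Hence $|T_1|=|S|=|G|$, and $G$ is simple. This last contradiction proves Lemma~\ref{Lemma:B}.\qed

\end{document}
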